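\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{{\mathbb T^2_\ell}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{\bf The $\mathbf\Gamma$-limit of the two-dimensional
Ohta-Kawasaki energy: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Goldman, Muratov and Serfaty showed that, near the onset of droplet
  patterns, the rescaled two-dimensional Ohta-Kawasaki energy
  $\Gamma$-converges to a screened Coulomb energy of the droplet
  density. We give a short, self-contained proof of their theorem, for
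  both the sharp and the diffuse interface energy. The lower bound
  comes from averaging the isoperimetric inequality over the
  translates of one small disk, and needs no decomposition of the
  minority phase into droplets. The upper bound comes from placing
  equal disks independently at random. The diffuse interface case is
  reduced to the sharp one by a quadratic minimization in Fourier
  space. This also removes the $L^\infty$ hypothesis from the original
  statement.
\end{abstract}

\section{Introduction}

Competition between surface tension and Coulomb repulsion is a common
source of spatial patterns. A standard model for it is the energy
introduced by Ohta and Kawasaki \cite{ohta86} for diblock copolymer
melts. On the flat torus $\TT=\mathbb R^2/\ell\mathbb Z^2$ it reads
\begin{align}\label{EE}
  \mathcal E^\eps[u]=\int_\TT\Big(\frac{\eps^2}{2}|\nabla u|^2+W(u)
  +\frac12(u-\bar u^\eps)(-\Delta)^{-1}(u-\bar u^\eps)\Big)dx,
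\end{align}
where $W$ is a double-well potential with wells at $\pm1$, and $u$ has
prescribed mean $\bar u^\eps$. When $\bar u^\eps$ is close to $-1$, the
phase $u\approx+1$ forms small droplets. Small deviations of $u$ from
the wells screen the field of these droplets, so the appropriate sharp
interface energy is
\begin{align}\label{E}
  E^\eps[u]=\frac\eps2\int_\TT|\nabla u|
  +\frac12\int_\TT(u-\bar u^\eps)(-\Delta+\kappa^2)^{-1}(u-\bar u^\eps)\,dx,
\end{align}
where $u$ takes the values $\pm1$, its mean is free, and
$\kappa^{-2}=W''(\pm1)$.

Muratov \cite{m10} related the minima of these two energies and
described the minimizers of \eqref{E} when $1+\bar u^\eps$ is of order
$\eps^{2/3}|\ln\eps|^{1/3}$. In this regime there are about $|\ln\eps|$
droplets; for boundedly many droplets, see \cite{cp10,cp11}. Goldman,
Muratov and Serfaty \cite{gms1} then identified the $\Gamma$-limit of
both energies, and obtained the next order for \eqref{E} in
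\cite{gms2}. Three-dimensional analogs are due to Kn\"upfer, Muratov
and Novaga \cite{kmn16,kmn20}.

The only proof of the two-dimensional $\Gamma$-limit known to us is
that of \cite{gms1}. Its lower bound uses the structure theory of
planar sets of finite perimeter \cite{acmm}, adapted to the torus, to
split the minority phase into components whose diameters are
controlled by their perimeters. The components are then estimated in
several ranges of area. Its upper bound approximates the limit measure
by smooth densities, distributes well separated points among small
squares, and controls close pairs by a packing estimate. The passage
to \eqref{EE} relies on \cite[Propositions 4.2 and 4.3]{m10} and on
uniform bounds for $u$ and its potential.

We replace these three parts as follows. The lower bound is deduced
from one inequality, valid for every set $\Omega\subset\TT$ of finite
perimeter and every $s<\ell/2$:
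\begin{align}\label{key}
  4\pi|\Omega|^3\le\Big(|\partial\Omega|+\frac{2|\Omega|}{s}\Big)^2D_s(\Omega),
  \qquad
  D_s(\Omega):=\big|\{(x,y)\in\Omega\times\Omega:|x-y|<2s\}\big|.
\end{align}
Its proof takes a few lines, and it is asymptotically an equality for
a disk of radius much smaller than $s$. For the upper bound we draw
the droplet centers at random; the self-energy of the droplets is then
a variance. Finally, we compare \eqref{EE} with \eqref{E} by writing
the screened energy as a minimum over screening charges. The
transition layer is so small that its charge can be discarded by the
Sobolev embedding. Apart from textbook facts, the only result we quote
is the isoperimetric inequality, in the form \eqref{sob} below.

Several of the ideas have earlier sources. Localizing a Coulomb system
by averaging over translations goes back to \cite{cly,gs}. The closest
precedent for \eqref{key} is the work of Emmert, Frank and K\"onig
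\cite[Lemmas 3.3 and 3.4]{efk}, who average over shifted grids of cubes
in the three-dimensional liquid drop model. Related interpolation
inequalities between $BV$ and $H^{-1}$, without sharp constants, were
proved by Cinti and Otto \cite{co}. Bounding a discrete energy by its
mean over independent points is classical in potential theory
\cite{landkof}. As in \cite{gms1}, we split the kernel into a
continuous part and a short-range part. For \eqref{EE} we keep the
strategy of \cite{m10,gms1}, namely a two-sided comparison with
\eqref{E} built on the Modica-Mortola argument \cite{modica}, and give
short direct proofs of both comparisons.

The theorems are stated in Sec.~\ref{s:results}, and three lemmas are
proved in Sec.~\ref{s:lemmas}. The sharp interface energy is treated
in Sec.~\ref{s:sharp} and the diffuse one in Sec.~\ref{s:diffuse}.

\paragraph{Some notations.} Limits are taken along a sequence
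$\eps\to0$, and $C,c>0$ are constants independent of $\eps$. For
$x\in\TT$, $|x|$ is the distance to the origin and $B_t(x)$ is the open
disk of radius $t$ about $x$. A set $\Omega$ has characteristic
function $\chi_\Omega$, measure $|\Omega|$ and perimeter
$|\partial\Omega|$. The norm of $L^p(\TT)$ is $\|\cdot\|_p$, and
$\mathcal M^+(\TT)$ is the set of finite non-negative measures. We
identify a density with the measure it defines. Double integrals are
over $\TT\times\TT$.

\section{Statement of results}\label{s:results}

Fix $\kappa,\bar\delta,\ell>0$, and set
\begin{align}\label{scales}
  L:=|\ln\eps|,\qquad r:=\eps^{1/3}L^{-1/3},\qquad
  h:=r^2L=\eps^{2/3}L^{1/3},\qquad \bar u^\eps:=-1+\bar\delta h.
\end{align}
Here $r$ is the scale of the droplet radius, $h$ that of the volume
fraction, and $h^2=\eps rL$ that of the energy. Let $G$ solve
$-\Delta G+\kappa^2G=\delta_0$ in $\TT$. The limit energy, defined for
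$\mu\in\mathcal M^+(\TT)\cap H^{-1}(\TT)$, is
\begin{align}\label{E0}
  E^0[\mu]:=\frac{\bar\delta^2\ell^2}{2\kappa^2}
  +\Big(3^{2/3}-\frac{2\bar\delta}{\kappa^2}\Big)\mu(\TT)
  +2\iint G(x-y)\,d\mu(x)\,d\mu(y).
\end{align}
By Lemma \ref{l:energy} below, a measure $\mu\in\mathcal M^+(\TT)$ lies
in $H^{-1}(\TT)$ exactly when this double integral is finite.

\subsection{Sharp interface energy}

For $u^\eps\in\mathcal A:=BV(\TT;\{-1,1\})$ define
\begin{align}\label{mueps}
  \Omega^\eps:=\{u^\eps=1\},\qquad
  \mu^\eps:=\frac{1+u^\eps}{2h}=\frac{\chi_{\Omega^\eps}}{h},\qquad
  v^\eps:=G*\mu^\eps,
\end{align}
so that $-\Delta v^\eps+\kappa^2v^\eps=\mu^\eps$. The following is
\cite[Theorem 1]{gms1}.

\begin{theorem}[$\Gamma$-convergence of $E^\eps$]\label{t:sharp}\leavevmode
  \begin{itemize}
  \item[i)] (Lower bound) Suppose that $u^\eps\in\mathcal A$ and
    $\limsup_{\eps\to0}h^{-2}E^\eps[u^\eps]<\infty$. Then there are
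    $\mu\in\mathcal M^+(\TT)\cap H^{-1}(\TT)$ and $v\in H^1(\TT)$ such
    that, along a subsequence,
    \begin{align}\label{conv}
      \mu^\eps\rightharpoonup\mu\ \text{ in }(C(\TT))^*,\qquad
      v^\eps\rightharpoonup v\ \text{ in }H^1(\TT),\qquad
      -\Delta v+\kappa^2v=\mu.
    \end{align}
    Along any subsequence with $\mu^\eps\rightharpoonup\mu$ we have
    $\liminf_{\eps\to0}h^{-2}E^\eps[u^\eps]\ge E^0[\mu]$.
  \item[ii)] (Upper bound) For every
    $\mu\in\mathcal M^+(\TT)\cap H^{-1}(\TT)$ there are
    $u^\eps\in\mathcal A$ such that \eqref{conv} holds with $v=G*\mu$
    and $\limsup_{\eps\to0}h^{-2}E^\eps[u^\eps]\le E^0[\mu]$.
  \end{itemize}
\end{theorem}

\subsection{Diffuse interface energy}

Let $W\in C^3(\mathbb R)$ vanish at $\pm1$, be positive elsewhere, and
satisfy
\begin{align}\label{W}
  W''(\pm1)=\frac1{\kappa^2},\qquad\int_{-1}^1\sqrt{2W(t)}\,dt=1,\qquad
  \liminf_{|t|\to\infty}\frac{W(t)}{t^2}>0.
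\end{align}
Let $\mathcal A^\eps$ be the set of functions in $H^1(\TT)$ with mean
$\bar u^\eps$. For $u^\eps\in\mathcal A^\eps$ the droplet density is
$\mu_0^\eps:=h^{-1}\chi_{\{u^\eps>0\}}$.

\begin{theorem}[$\Gamma$-convergence of $\mathcal E^\eps$]\label{t:diffuse}\leavevmode
  \begin{itemize}
  \item[i)] (Lower bound) Suppose that $u^\eps\in\mathcal A^\eps$ and
    $\limsup_{\eps\to0}h^{-2}\mathcal E^\eps[u^\eps]<\infty$. Then,
    along a subsequence, $\mu_0^\eps\rightharpoonup\mu$ in $(C(\TT))^*$
    for some $\mu\in\mathcal M^+(\TT)\cap H^{-1}(\TT)$. Along any such
    subsequence,
    $\liminf_{\eps\to0}h^{-2}\mathcal E^\eps[u^\eps]\ge E^0[\mu]$.
  \item[ii)] (Upper bound) For every
    $\mu\in\mathcal M^+(\TT)\cap H^{-1}(\TT)$ there are
    $u^\eps\in\mathcal A^\eps$ such that $\mu_0^\eps\rightharpoonup\mu$
    in $(C(\TT))^*$, $\|u^\eps\|_\infty\to1$ and
    $\limsup_{\eps\to0}h^{-2}\mathcal E^\eps[u^\eps]\le E^0[\mu]$.
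  \end{itemize}
\end{theorem}

This contains \cite[Theorem 3]{gms1}, which is stated for
$W(t)=\frac9{32}(1-t^2)^2$ and $\kappa=\frac23$, with the extra
hypothesis $\limsup\|u^\eps\|_\infty\le1$ in part i). The further
conclusion drawn there, that this upper limit equals $1$, follows from
$\|u^\eps\|_\infty\ge|\bar u^\eps|\to1$. The paper \cite{gms1} also has
separate results on the shapes of the connected components of almost
minimizers (its Theorems 2 and 4). We neither use nor reprove those.

\section{Some auxiliary lemmas}\label{s:lemmas}

We recall that $G=\int_0^\infty e^{-\kappa^2t}p_t\,dt$, where $p_t$ is
the heat kernel of $\TT$. The function $G$ is positive and continuous
away from the origin, and
\begin{align}\label{G}
  \int_\TT G\,dx=\frac1{\kappa^2},\qquad
  \Big|G(x)-\frac1{2\pi}\ln\frac1{|x|}\Big|\le C\quad(x\ne0).
\end{align}
In particular $G\in L^2(\TT)$. Writing
$\hat f(k)=\int_\TT e^{-ik\cdot x}f\,dx$ for
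$k\in2\pi\ell^{-1}\mathbb Z^2$, we equip $H^{-1}(\TT)$ with the Hilbert
norm
\[
  \|f\|_*^2:=\frac1{\ell^2}\sum_k\frac{|\hat f(k)|^2}{\kappa^2+|k|^2}
  =\int_\TT\big(|\nabla(G*f)|^2+\kappa^2(G*f)^2\big)\,dx.
\]
By duality, the embedding $H^1(\TT)\subset L^4(\TT)$ gives
\begin{align}\label{emb}
  \|f\|_*\le C\|f\|_{4/3}.
\end{align}

\begin{lem}\label{l:energy}
  For every $\mu\in\mathcal M^+(\TT)$ we have
  $\iint G(x-y)\,d\mu(x)\,d\mu(y)=\|\mu\|_*^2\in[0,\infty]$.
\end{lem}

\begin{proof}
  Expanding the smooth function $p_t$ in its Fourier series gives
  \[
    \iint p_t(x-y)\,d\mu(x)\,d\mu(y)=\ell^{-2}\sum_ke^{-t|k|^2}|\hat\mu(k)|^2.
  \]
  Multiply by $e^{-\kappa^2t}$, integrate in $t$ and use Tonelli's
  theorem.
\end{proof}

The next lemma contains all the geometry in the lower bound. We use
the planar isoperimetric inequality in its Sobolev form
\cite{ff,mazya}: $\sqrt{4\pi}\,\|g\|_{L^2(\mathbb R^2)}\le\int|\nabla g|$
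for $g\in BV(\mathbb R^2)$. For $g=f\chi_B$, with $f$ smooth and $B$ a
disk, it says that
\begin{align}\label{sob}
  \sqrt{4\pi}\,\|f\|_{L^2(B)}\le\int_B|\nabla f|\,dx+\int_{\partial B}|f|\,d\mathcal H^1.
\end{align}

\begin{lem}\label{l:key}
  Inequality \eqref{key} holds for every set $\Omega\subset\TT$ of
  finite perimeter and every $s\in(0,\ell/2)$.
\end{lem}

\begin{proof}
  Let $a(z):=|\Omega\cap B_s(z)|$. Let $f$ be a mollification of
  $\chi_\Omega$, so that $\|f\|_1=|\Omega|$ and
  $\|\nabla f\|_1\le|\partial\Omega|$. Apply \eqref{sob} in $B_s(z)$,
  integrate over $z\in\TT$, and let $f\to\chi_\Omega$ in $L^2(\TT)$.
  This gives
  \[
    \sqrt{4\pi}\int_\TT a^{1/2}dz\le\pi s^2|\partial\Omega|+2\pi s|\Omega|.
  \]
  By Fubini's theorem,
  \[
    \int_\TT a\,dz=\pi s^2|\Omega|,\qquad
    \int_\TT a^2dz=\int_\Omega\int_\Omega|B_s(x)\cap B_s(y)|\,dx\,dy
    \le\pi s^2D_s(\Omega).
  \]
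  Insert these three relations into H\"older's inequality
  $(\int a)^3\le(\int a^{1/2})^2\int a^2$ and cancel $(\pi s^2)^3$.
\end{proof}

The last lemma explains the screening and is needed only for Theorem
\ref{t:diffuse}.

\begin{lem}\label{l:screen}
  For every $f\in L^2(\TT)$,
  \[
    \|f\|_*^2=\min_w\Big\{\frac1{\kappa^2}\|w\|_2^2
    +\int_\TT(f+w)(-\Delta)^{-1}(f+w)\,dx\Big\},
  \]
  where $w$ ranges over the functions in $L^2(\TT)$ for which $f+w$ has
  mean zero. The minimum is attained at $w=-\kappa^2G*f$.
\end{lem}

\begin{proof}
  The Fourier modes decouple. For $k=0$ the constraint forces
  $\hat w(0)=-\hat f(0)$, which contributes $\kappa^{-2}|\hat f(0)|^2$.
  For $k\ne0$, the minimum of
  $\kappa^{-2}|\hat w|^2+|k|^{-2}|\hat f+\hat w|^2$ is
  $|\hat f|^2/(\kappa^2+|k|^2)$, attained at
  $\hat w=-\kappa^2\hat f/(\kappa^2+|k|^2)$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

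Since $u^\eps-\bar u^\eps=h(2\mu^\eps-\bar\delta)$ and $h^2=\eps rL$, we
have
\begin{align}\label{rescaled}
  h^{-2}E^\eps[u^\eps]
  =\frac{|\partial\Omega^\eps|}{rL}+\frac12\|2\mu^\eps-\bar\delta\|_*^2
  =F^\eps-\frac{2\bar\delta}{\kappa^2}\mu^\eps(\TT)
  +\frac{\bar\delta^2\ell^2}{2\kappa^2},
\end{align}
where
\[
  F^\eps:=\frac{|\partial\Omega^\eps|}{rL}+2\|\mu^\eps\|_*^2.
\]
The last two terms of \eqref{rescaled} pass to the limit when
$\mu^\eps\rightharpoonup\mu$. By Lemma \ref{l:energy}, it is therefore
enough to compare $F^\eps$ with $3^{2/3}\mu(\TT)+2\|\mu\|_*^2$.

\subsection{Proof of the lower bound}

\step{Step 1: Compactness.}
By the first equality in \eqref{rescaled}, $\|\mu^\eps\|_*$ is bounded.
Hence $v^\eps$ is bounded in $H^1(\TT)$, and
$\mu^\eps(\TT)=\kappa^2\int_\TT v^\eps dx$ is bounded as well. A
subsequence thus has the two weak limits in \eqref{conv}. The linear
equation passes to the limit and shows that $\mu\in H^{-1}(\TT)$.

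\step{Step 2: Energy estimate.}
Fix $M>0$ and $\theta\in(0,1)$. Let $G_M:=\min\{G,M\}$, which is
continuous on $\TT$, and let $s:=rL$. Since
$\ln(1/s)=(\frac13+o(1))L$, \eqref{G} shows that for small $\eps$
\[
  G\ge G_M+\frac{\theta L}{6\pi}\chi_{B_{2s}(0)}.
\]
Define
\[
  X:=\frac1{rL}\Big(|\partial\Omega^\eps|+\frac{2|\Omega^\eps|}{s}\Big)
  =\frac{|\partial\Omega^\eps|}{rL}+\frac2L\mu^\eps(\TT),
  \qquad Y:=\frac{\theta L}{3\pi h^2}D_s(\Omega^\eps).
\]
Then
\[
  F^\eps\ge X+Y-\frac2L\mu^\eps(\TT)
  +2\iint G_M(x-y)\,d\mu^\eps(x)\,d\mu^\eps(y).
\]
Lemma \ref{l:key} and $h=r^2L$ give
$X^2Y\ge\frac{4\theta}3\mu^\eps(\TT)^3$. By the arithmetic-geometric
mean inequality,
\[
  X+Y=\frac X2+\frac X2+Y\ge3\Big(\frac{X^2Y}4\Big)^{1/3}
  \ge3^{2/3}\theta^{1/3}\mu^\eps(\TT).
\]
If $\mu^\eps\rightharpoonup\mu$, then
$\mu^\eps\otimes\mu^\eps\rightharpoonup\mu\otimes\mu$, and so
\[
  \liminf_{\eps\to0}F^\eps\ge3^{2/3}\theta^{1/3}\mu(\TT)
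  +2\iint G_M(x-y)\,d\mu(x)\,d\mu(y).
\]
Let $\theta\to1$ and $M\to\infty$, using monotone convergence. \qed

\subsection{Proof of the upper bound}\label{s:recovery}

If $\mu=0$, take $u^\eps=-1$. Otherwise let $m:=\mu(\TT)>0$, and define
the number $N$ and the radius $R$ of the droplets by
\[
  N:=\Big\lceil\frac{mL}{3^{2/3}\pi}\Big\rceil,\qquad N\pi R^2=mh.
\]
Then $R/r\to3^{1/3}$. With $\rho_t:=\chi_{B_t(0)}/(\pi t^2)$, scaling
and \eqref{G} give
$\|\rho_R\|_*^2=\frac1{2\pi}\ln\frac1R+O(1)=(1+o(1))\frac L{6\pi}$.
Consequently
\begin{align}\label{thirds}
  \frac{2\pi RN}{rL}\to\frac23\cdot3^{2/3}m,\qquad
  \frac{2m^2}N\|\rho_R\|_*^2\to\frac13\cdot3^{2/3}m.
\end{align}

\step{Step 1: A random configuration.}
Let $a_1,\dots,a_N$ be independent random points with density
$m^{-1}\rho_{\sqrt R}*\mu$, and let
\[
  \nu:=\frac1h\sum_{i=1}^N\chi_{B_R(a_i)}=\frac mN\sum_{i=1}^N\rho_R(\cdot-a_i),
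  \qquad\bar\nu:=\Ex\,\nu=\rho_R*\rho_{\sqrt R}*\mu.
\]
Since $|\hat\rho_t(k)|\le1$ and $\hat\rho_t(k)\to1$ as $t\to0$, we have
$\bar\nu\to\mu$ in $H^{-1}(\TT)$. Variances of independent vectors add,
so for any translation invariant Hilbert norm,
\[
  \Ex\|\nu\|^2-\|\bar\nu\|^2=\Ex\|\nu-\bar\nu\|^2\le\frac{m^2}N\|\rho_R\|^2.
\]
We apply this to the norms $\|f\|_*$ and $\|G*f\|_2$. By
\eqref{thirds} and $\|G*\rho_R\|_2\le\|G\|_2$, we obtain
\begin{align}\label{means}
  2\,\Ex\|\nu\|_*^2\le2\|\mu\|_*^2+\frac13\cdot3^{2/3}m+o(1),\qquad
  \Ex\|G*(\nu-\bar\nu)\|_2^2\le\frac CN.
\end{align}

\step{Step 2: Choice of an outcome.}
Let $\mathcal G$ be the event that $|a_i-a_j|>2R$ for all $i\ne j$ and
$\|G*(\nu-\bar\nu)\|_2\le N^{-1/4}$. The density of each $a_i$ is at
most $1/(\pi R)$, so $\Prob(|a_i-a_j|\le2R)\le4R$ for $i\ne j$. Together
with Chebyshev's inequality this gives
\[
  1-\Prob(\mathcal G)\le2N^2R+CN^{-1/2}\to0.
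\]
Fix an outcome in $\mathcal G$ for which
$\|\nu\|_*^2\le\Ex\|\nu\|_*^2/\Prob(\mathcal G)$, and let $u^\eps$ equal
$1$ on $\bigcup_iB_R(a_i)$ and $-1$ elsewhere. The closed disks are
disjoint, so $\mu^\eps=\nu$ and $|\partial\Omega^\eps|=2\pi RN$. By
\eqref{thirds} and \eqref{means},
\[
  \limsup_{\eps\to0}F^\eps\le3^{2/3}m+2\|\mu\|_*^2.
\]
Finally, $v^\eps=G*\nu$ is bounded in $H^1(\TT)$ and converges to
$G*\mu$ in $L^2(\TT)$, hence weakly in $H^1(\TT)$. It follows that
$\mu^\eps\to\mu$ as distributions. Since $\mu^\eps\ge0$ has mass $m$,
the convergence also holds weakly in $(C(\TT))^*$. \qed

\section{Proof of Theorem \ref{t:diffuse}}\label{s:diffuse}

We drop the superscript $\eps$ from functions. In this section
$\tilde u$ denotes an element of $\mathcal A$, and
$\tilde\mu^\eps:=(1+\tilde u)/(2h)$ is its density.

\subsection{Proof of the lower bound}

\step{Step 1: Comparison with a sharp interface.}
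Let $u\in\mathcal A^\eps$ satisfy $\mathcal E^\eps[u]\le Ch^2$, and fix
$\theta\in(0,1)$; constants may now depend on $\theta$. We claim that
there is $\tilde u\in\mathcal A$ with
\begin{align}\label{compare}
  \theta E^\eps[\tilde u]\le\mathcal E^\eps[u]+Ch^{5/2},\qquad
  \|\tilde\mu^\eps-\mu_0^\eps\|_1\le Ch.
\end{align}
By \eqref{W} we can choose $\eta\in(0,1)$ such that
\[
  \int_{-1+\eta}^{1-\eta}\sqrt{2W(t)}\,dt\ge\theta,\qquad
  W(t)\ge\frac\theta{2\kappa^2}(|t|-1)^2\quad\text{if }\big||t|-1\big|\le\eta.
\]
For all other $t$ we have $W(t)\ge c(1+|t|)^2$. Hence the set
$S:=\{||u|-1|>\eta\}$ satisfies
\begin{align}\label{S}
  |S|\le\int_S(1+|u|)^{4/3}dx\le C\int_SW(u)\,dx\le Ch^2.
\end{align}
The coarea formula yields a level $\tau\in(-1+\eta,1-\eta)$ for which
\[
  \int_S\Big(\frac{\eps^2}2|\nabla u|^2+W(u)\Big)dx
  \ge\eps\int_{-1+\eta}^{1-\eta}\sqrt{2W(t)}\,|\partial\{u>t\}|\,dt
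  \ge\theta\eps|\partial\{u>\tau\}|.
\]
Let $\tilde u:=2\chi_{\{u>\tau\}}-1$. Outside $S$ this is the sign of
$u$, so \eqref{S} gives the second estimate in \eqref{compare}. Now
write
\[
  u=\tilde u+z+w,\qquad z:=(u-\tilde u)\chi_S,\qquad
  w:=(u-\tilde u)\chi_{\TT\setminus S}.
\]
Outside $S$ we have $W(u)\ge\theta w^2/(2\kappa^2)$. Lemma
\ref{l:screen} with $f=\tilde u+z-\bar u^\eps$ therefore gives
\[
  \mathcal E^\eps[u]\ge\theta\Big(\eps|\partial\{u>\tau\}|
  +\frac12\|\tilde u+z-\bar u^\eps\|_*^2\Big).
\]
In particular $\|\tilde u+z-\bar u^\eps\|_*\le Ch$, while
$\|z\|_*\le Ch^{3/2}$ by \eqref{emb} and \eqref{S}. Removing $z$ thus
changes the right-hand side by at most $Ch^{5/2}$, which proves
\eqref{compare}.

\step{Step 2: Conclusion.}
By \eqref{compare} with $\theta=\frac12$ and Theorem \ref{t:sharp}\,i),
a subsequence of $\mu_0^\eps$ converges to some
$\mu\in\mathcal M^+(\TT)\cap H^{-1}(\TT)$. Along any such subsequence
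and for every $\theta$, the densities $\tilde\mu^\eps$ from Step 1 also
converge to $\mu$. Hence
$\liminf h^{-2}\mathcal E^\eps[u]\ge\theta E^0[\mu]$, and we let
$\theta\to1$. \qed

\subsection{Proof of the upper bound}

If $\mu=0$, take $u=\bar u^\eps$. Then $\mu_0^\eps=0$ for small $\eps$,
and $h^{-2}\mathcal E^\eps[u]=h^{-2}\ell^2W(\bar u^\eps)\to E^0[0]$.
Otherwise let $\tilde u$ be the configuration of $N$ disks $B_R(a_i)$
from Sec.~\ref{s:recovery}. Recall that
\[
  E^\eps[\tilde u]=2\pi\eps RN+\tfrac12\|\tilde u-\bar u^\eps\|_*^2\le Ch^2.
\]

\step{Step 1: Smoothing the interface.}
Let $\psi$ solve $\psi'=\sqrt{2W(\psi)}$ with $\psi(0)=0$. Since
$\sqrt{2W(t)}$ is comparable to $1-|t|$ on $[-1,1]$, the function $\psi$
increases from $-1$ to $1$ on $\mathbb R$, and both $\psi'$ and
$1-|\psi|$ decay exponentially. Also $\int_{\mathbb R}(\psi')^2dt=1$ by
\eqref{W}. Define the Lipschitz functions
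\[
  d(x):=\frac{R-\min_i|x-a_i|}\eps,\qquad U:=\psi(d).
\]
Almost everywhere we have
$\frac{\eps^2}2|\nabla U|^2+W(U)\le\psi'(d)^2$ and
$|U-\tilde u|=1-|\psi(d)|$. For any $\phi\ge0$, polar coordinates about
each $a_i$ give
\[
  \int_\TT\phi(d)\,dx
  \le\sum_i\int_\TT\phi\Big(\frac{R-|x-a_i|}\eps\Big)dx
  \le2\pi\eps N\int_{\mathbb R}\phi(t)(R+\eps|t|)\,dt.
\]
Taking $\phi=(\psi')^2$ and $\phi=1-|\psi|$, and using $\eps/R\to0$, we
find
\begin{align}\label{U}
  \int_\TT\Big(\frac{\eps^2}2|\nabla U|^2+W(U)\Big)dx\le2\pi\eps RN+o(h^2),
  \qquad\|U-\tilde u\|_1\le Ch^2.
\end{align}
As $|U-\tilde u|\le1$, \eqref{emb} gives $\|U-\tilde u\|_*\le Ch^{3/2}$.
Hence $f:=U-\bar u^\eps$ satisfies
\begin{align}\label{f}
  \|f\|_*^2=\|\tilde u-\bar u^\eps\|_*^2+o(h^2)\le Ch^2.
\end{align}
Moreover $\|f\|_2^2\le2\|f\|_1\le Ch$, because the disks have total
area $mh$.

\step{Step 2: Adding the screening charge.}
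Let $w:=-\kappa^2G*f$ and $u:=U+w$. Then $u\in\mathcal A^\eps$, since
$f+w$ has mean zero, and
\begin{align}\label{w}
  \|w\|_{H^1(\TT)}\le C\|f\|_*\le Ch,\qquad
  \|w\|_\infty\le\kappa^2\|G\|_2\|f\|_2\le Ch^{1/2}.
\end{align}
On $[-1,1]$ we have $|W'(t)|+|W''(t)-\kappa^{-2}|\le C(1-|t|)$, so
Taylor's formula gives
\[
  W(u)\le W(U)+\frac{w^2}{2\kappa^2}+C|w|\big(1-|U|+w^2\big).
\]
By \eqref{U} and \eqref{w}, the last term has integral $O(h^{5/2})$,
and $\eps^2\|\nabla u\|_2^2\le\eps^2\|\nabla U\|_2^2+C\eps h^2$. Using
\eqref{U}, the equality case of Lemma \ref{l:screen}, and \eqref{f}, we
conclude that
\begin{align*}
  \mathcal E^\eps[u]
  &\le2\pi\eps RN+\frac1{2\kappa^2}\|w\|_2^2
  +\frac12\int_\TT(f+w)(-\Delta)^{-1}(f+w)\,dx+o(h^2)\\
  &=2\pi\eps RN+\frac12\|f\|_*^2+o(h^2)=E^\eps[\tilde u]+o(h^2).
\end{align*}
The energy bound now follows from Theorem \ref{t:sharp}\,ii).

Once $\|w\|_\infty\le\frac12$, the sets $\{u>0\}$ and $\{\tilde u=1\}$
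can differ only where $|U-\tilde u|\ge\frac12$. By \eqref{U},
$\|\mu_0^\eps-\tilde\mu^\eps\|_1\le Ch$, and so
$\mu_0^\eps\rightharpoonup\mu$. Finally,
$|\bar u^\eps|\le\|u\|_\infty\le1+\|w\|_\infty$ shows that
$\|u\|_\infty\to1$. \qed

\end{document}
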